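\documentclass[a4paper]{scrartcl}

\usepackage{amssymb, amsthm, mathtools, cite}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\cp}{\mathbb{C}_+}
\newcommand{\ee}{\mathbb{E}\,}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\oh}{\mathcal{O}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}
\title{\raggedright The Law of the Eigenfunctions in the Rosenzweig-Porter Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
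\maketitle

\minisec{Abstract}
We study the eigenfunctions of $H = V + \sqrt{T}\,\Phi$, where $V$ is an arbitrary real diagonal $N \times N$ matrix and $\Phi$ is a GOE matrix. We prove a non-asymptotic bound, in total variation and in relative error, on the distance between an entire eigenfunction and an explicit normalized Gaussian vector with a Lorentzian profile. For random potentials, it follows that a typical eigenfunction delocalizes if and only if $NT \to \infty$, and that its largest entry then obeys a Gumbel law. The threshold for the simultaneous delocalization of all bulk eigenfunctions is at $NT$ of order $\log N$. For $NT \gg \log^3 N$, we find the largest entry of all these eigenfunctions with the exact constant. The proof rests on a gradient bound for the expected absolute determinant.
\bigskip

\section{Introduction}
The Rosenzweig-Porter model~\cite{RP} is the random operator
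\[H = V + \sqrt{T}\,\Phi\]
on $\ell^2(\{1,\dots,N\})$. Here $V$ is diagonal with real entries $V_x$, and $\Phi$ is real symmetric with centered Gaussian entries of variance $(1+\delta_{xy})/N$, independent on and above the diagonal. We write $\lambda_1 < \dots < \lambda_N$ for the eigenvalues of $H$ and $\psi_1, \dots, \psi_N$ for the normalized eigenfunctions, with signs chosen uniformly at random. Kravtsov, Khaymovich, Cuevas, and Amini~\cite{KKCA} predicted that for $N^{-1} \ll T \ll 1$ each bulk eigenfunction occupies about $NT$ sites. Bogomolny and Sieber~\cite{BS} described its entries as Gaussian variables whose variance has the Lorentzian, or Breit-Wigner, shape.

The first proof of this non-ergodic phase is due to von Soosten and Warzel~\cite{vSW}. For $T = N^{-1+\delta}$ and regular $V$, they showed that the bulk eigenfunctions are concentrated on $N^{\epsilon} NT$ sites and satisfy $\|\psi_k\|_\infty^2 \le N^{\epsilon}/(NT)$. Benigni~\cite{Benigni} proved that finitely many entries are asymptotically Gaussian, also for Wigner perturbations. Cipolloni, Erd\H{o}s, and Henheik~\cite{CEH} obtained profile bounds and eigenstate thermalization without any regularity of $V$, again up to factors $N^\epsilon$. The closest work to ours is by Fyodorov, Shcherbina, and Shcherbina~\cite{FSS}. For GUE perturbations, independent potentials, and $T = N^{-1+\delta}$, they found the participation ratios and the extreme entries of an eigenfunction conditioned to lie at a given energy, including a Gumbel law. Their proof uses an integral formula for $\ee|\det|^2$ that is specific to the complex case. For Wigner matrices, sharp results on the largest entries are due to Benigni and Lopatto~\cite{BL} and to Osman~\cite{Osman}.

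In this paper, we determine the joint law of all $N$ entries of $\psi_k$ in the real model, and we require no power of $N$ to separate $T$ from $N^{-1}$. For $w \in \cp$, define angles $\theta_x \in (0,\pi)$ by $V_x - w = |V_x - w|e^{-i\theta_x}$. We show in Section~\ref{sec:curve} that for each $k \in \{1, \dots, N\}$ the equations
\begin{equation}\label{eq:wk}
\frac{T}{N}\sum_x \frac{1}{|V_x - w|^2} = 1, \qquad \frac{1}{\pi}\sum_x (\theta_x - \sin\theta_x\cos\theta_x) = k - \frac12
\end{equation}
have a unique solution $w_k = E_k + i\eta_k \in \cp$. Set
\[\sigma_k(x) = \frac{\sqrt{T/N}}{|V_x - w_k|}, \quad K_k = \frac{N\eta_k^2}{T}, \quad \kappa_k = K_k \sum_x \sigma_k(x)^4, \quad a_k = 1 - \frac{T}{N}\sum_x \frac{1}{(V_x - w_k)^2}.\]
The profile $\sigma_k^2$ is a probability vector bounded by $1/K_k$, so $K_k$ measures the number of resonant sites. The number $\kappa_k = \frac12 \re a_k \in (0,1]$ is of order one when these sites carry a fixed share of the profile. Given independent standard normal variables $\xi_0, \xi_1, \dots, \xi_N$, we define the Breit-Wigner vector
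\[\phi_k(x) = \frac{\sqrt{T/N}\;\xi_x}{\sqrt{(V_x - E)^2 + s}}, \qquad E = E_k + \xi_0\sqrt{\frac{T}{N}\re \frac{1}{a_k}},\]
where $s > -\min_x (V_x - E)^2$ is the unique number for which $\|\phi_k\| = 1$. Our main result holds for every $N$, $T$, $V$, and $k$.

\begin{theorem}\label{thm:main} There is an absolute constant $C$ with the following property. If $L \ge \max\{1, \log K_k\}$ and
\[\epsilon \vcentcolon= C\kappa_k^{-4}L^{3/2}K_k^{-1/2} \le 1,\]
then every Borel set $A \subset \rr^N$ satisfies
\[\left|\pp(\psi_k \in A) - \pp(\phi_k \in A)\right| \le \epsilon\, \pp(\phi_k \in A) + Ce^{-L}.\]
\end{theorem}

In particular, for $K_k \geq 3$ the total variation distance between $\psi_k$ and $\phi_k$ is $\oh(\kappa_k^{-4}K_k^{-1/2}\log^{3/2}K_k)$. In a wider range of $L$, the eigenfunction obeys the concentration inequalities of a Gaussian vector.

\begin{theorem}\label{thm:conc} There are absolute constants $C, c > 0$ with the following property. Let $\max\{1,\log K_k\} \le L \le c\kappa_k^4K_k$. For each site $y$ and each $f \in \rr^N$, with probability at least $1 - Ce^{-L}$, we have $\psi_k(y)^2 \le CL\sigma_k(y)^2$ and
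\[\Big|\sum_x f(x)\left(\psi_k(x)^2 - \sigma_k(x)^2\right)\Big| \le C\kappa_k^{-3/2}\sqrt{L}\,\|f\sigma_k^2\|_2 + CL\|f\sigma_k^2\|_\infty.\]
\end{theorem}

At energies where the assumption of~\cite{vSW} holds, one has $K_k \geq cNT$ and $\kappa_k \geq c/\log^2 N$, as we check at the end of Section~\ref{sec:curve}. Both theorems therefore apply in that setting. For random potentials they give sharp results. We denote the ordered values of the potential by $V_{(1)} \le \dots \le V_{(N)}$.

\begin{assumption}\label{ass} The $V_x$ are independent of each other and of $\Phi$, with a common bounded density $\rho$. This density is continuous and positive in a neighborhood of a compact interval $W$ of positive length. Moreover, $T \to 0$ as $N \to \infty$.
\end{assumption}

\begin{theorem}\label{thm:single} Under Assumption~\ref{ass}, the following statements hold.
\begin{enumerate}
\item Let $NT \to \infty$, however slowly, and let $k/N \to \int_{-\infty}^v \rho$ with $v \in W$. Then the total variation distance between $\psi_k$ and $\phi_k$ given $V$ tends to zero in probability. Furthermore, for every $R > 0$,
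\[\frac{K_k}{NT} \to \pi^2\rho(v)^2, \qquad \sum_{|V_x - V_{(k)}| \le RT} \psi_k(x)^2 \to \frac{2}{\pi}\arctan\frac{R}{\pi\rho(v)}\]
in probability, and for every $s \in \rr$,
\[\pp\left(\frac{K_k}{2}\|\psi_k\|_\infty^2 - \log\frac{K_k}{\pi\log K_k} \le s\right) \to \exp(-e^{-s}).\]
\item Let $NT$ be bounded. Then for every $\epsilon > 0$ there is $c > 0$ such that the expected number of $k$ with $\|\psi_k\|_\infty < c$ is at most $\epsilon N$.
\end{enumerate}
\end{theorem}

The main theorem of~\cite{vSW} concerns all eigenfunctions in $W$ at once. For this question the threshold is larger by a logarithm.

\begin{theorem}\label{thm:all} Under Assumption~\ref{ass}, the following statements hold.
\begin{enumerate}
\item For every $p > 0$ there is $C$ such that, if $NT \geq C\log N$ and $N$ is large, then with probability at least $1 - N^{-p}$ all $k$ with $\lambda_k \in W$ and all $R \geq 1$ satisfy
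\[\|\psi_k\|_\infty^2 \le \frac{C\log N}{NT}, \qquad \sum_{|V_x - V_{(k)}| > RT}\psi_k(x)^2 \le \frac{C}{R}.\]
\item If $NT/\log^3 N \to \infty$, then in probability
\[\frac{NT}{\log(N^2T)}\sup_{\lambda_k \in W}\|\psi_k\|_\infty^2 \to \frac{2}{\pi^2\min_W\rho^2}.\]
\item There is $c > 0$ such that, if $NT \le c\log N$, then $\sup_{\lambda_k \in W}\|\psi_k\|_\infty$ does not tend to zero in probability.
\end{enumerate}
\end{theorem}

Our starting point is the exact density of an eigenpair, which is also the basis of~\cite{FSS, Osman}. It is the product of an explicit Gaussian factor and the expected absolute determinant of $H - \lambda$ compressed to $\psi^\perp$. As Osman~\cite{Osman} observed, one only needs to know that the second factor hardly depends on $\psi$. He proved this by supersymmetry, for unlabelled eigenvalues of Wigner matrices with a Gaussian component of variance $T \gg N^{-1/3}$. We do not evaluate the determinant. Instead, we bound its gradient in $\psi$ by a Schur complement formula and the anti-concentration of quadratic forms. In coordinates adapted to $\phi_k$, a Gaussian functional inequality then turns this gradient bound into Theorem~\ref{thm:main}. The only spectral input is a resolvent estimate at three points, which we derive with the martingale method of~\cite{vSW}.

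The argument requires $\Phi$ to be Gaussian. We do not claim that the powers of $L$ and $\kappa_k$ in Theorem~\ref{thm:main} are optimal, and we do not identify a limit law when $NT$ tends to a constant.

Section~\ref{sec:curve} collects the deterministic properties of~\eqref{eq:wk}, and Section~\ref{sec:char} contains the spectral estimates. We prove Theorem~\ref{thm:conc} in Section~\ref{sec:conc} and Theorem~\ref{thm:main} in Section~\ref{sec:grad}. Section~\ref{sec:random} treats random potentials.

\section{The Subordination Curve}\label{sec:curve}
Multiplying $H$ and $V$ by $\sqrt{N/T}$ changes none of $\psi_k, \phi_k, \sigma_k, K_k, \kappa_k, a_k$. In Sections~\ref{sec:curve}--\ref{sec:grad} we work in these rescaled units, which amounts to setting $T = N$. We fix $k$ and drop it from $\eta, \sigma, K, \kappa, a$, so that $K = \eta^2$. The constants $C, c$ and those implicit in $\oh$ are absolute in these sections.

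For $w \in \cp$, let $\Lambda_0(w) = \sum_x \log(V_x - w)$ with the principal branch, and define
\begin{align*}
S_0(w) &= \tr (V - w)^{-1}, & \pi n(w) &= -\im\Lambda_0(w) - \im w\,\re S_0(w),\\
Z(w) &= w - S_0(w), & U_\lambda(w) &= \re\left[\Lambda_0(w) + \tfrac12(w - \lambda)^2\right].
\end{align*}
The equations~\eqref{eq:wk} say that $\im Z(w) = 0$ and $n(w) = k - \frac12$. Differentiation gives
\begin{equation}\label{eq:diff}
\pi\,dn = \im S_0\;d\re Z - \im Z\;d\re S_0, \qquad dU_\lambda = \re\left[(Z - \lambda)\,dw\right].
\end{equation}
Following Biane~\cite{Biane}, we consider the continuous curve
\[w(E) = E + i\inf\Big\{\Gamma > 0 : \sum_x |V_x - E - i\Gamma|^{-2} \le 1\Big\}, \qquad E \in \rr,\]
on which $Z$ is real.

\begin{theorem}\label{thm:curve} The function $Z(w(E))$ is nondecreasing, and~\eqref{eq:wk} has a unique solution in $\cp$. Moreover:
\begin{enumerate}
\item If $|E - E_k| \le \kappa\eta/20$, then $|w'(E)| \le 2/\kappa$ and $\frac{d}{dE}Z(w(E)) \geq \kappa$.
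\item There are at least $\kappa K/2$ sites $x$, which we call central, such that
\[|V_x - w(E)|^2 \le C\kappa^{-1}\left(K + (E - E_k)^2\right) \quad \text{for all } E \in \rr.\]
\end{enumerate}
\end{theorem}
\begin{proof} The set where $\im w(E) > 0$ is a finite union of bounded intervals. Off this set, $Z'(E) = 1 - \sum_x (V_x - E)^{-2} \geq 0$. On this set, we have $|Z'| \le 2$ and $\re Z' = 2(\im w)^2\sum_x|V_x - w|^{-4} > 0$. Differentiating $\im Z(w(E)) = 0$ yields
\begin{equation}\label{eq:speed}
|w'(E)| = \frac{|Z'|}{\re Z'}, \qquad \frac{d}{dE}Z(w(E)) = \frac{|Z'|^2}{\re Z'}.
\end{equation}
This proves the monotonicity. By~\eqref{eq:diff}, $n(w(E))$ increases continuously from $0$ to $N$. It is strictly increasing where $\im w(E) > 0$ and is an integer elsewhere, so it takes the value $k - \frac12$ exactly once.

As long as $|w(E) - w_k| \le \eta/10$, we have $\re Z' \geq 2(0.9)^2(1.1)^{-4}\kappa \geq \kappa$. Hence~\eqref{eq:speed} implies the first point.

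Call $x$ central if $\sigma(x)^2 \geq \kappa/(2K)$. In the sum $\kappa = K\sum_x\sigma(x)^4$, the other sites contribute at most $\kappa/2$ in total, and each central site contributes at most $1/K$. So there are at least $\kappa K/2$ central sites. Now let $d = E - E_k$ and $\Gamma^2 = 2K + 2d^2/\kappa$. Then $(V_x - E)^2 + \Gamma^2 \geq (1 - \kappa/2)(\sigma(x)^{-2} + K)$, while
\[\sum_x\frac{1}{\sigma(x)^{-2} + K} \le \sum_x\Big(\sigma(x)^2 - \frac{K}{2}\sigma(x)^4\Big) = 1 - \frac{\kappa}{2}.\]
Thus $\im w(E) \le \Gamma$, which gives the second point.
\end{proof}

We write $\gamma_k = Z(w_k)$, which will be the typical location of $\lambda_k$. In the disc $|w - w_k| \le \eta/10$ we have $|S_0'| \le 2$ and $|S_0''| \le C/\eta$. Since $\im S_0(w_k) = \eta$, it follows from~\eqref{eq:diff} that in this disc
\begin{equation}\label{eq:taylor}
\begin{aligned}
Z(w) &= \gamma_k + a(w - w_k) + \oh(|w - w_k|^2/\eta),\\
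\pi n(w) &= \pi(k - \tfrac12) + \eta\re[a(w - w_k)] + \oh(|w - w_k|^2).
\end{aligned}
\end{equation}

We close with the comparison to~\cite{vSW}, in the original units. Suppose that
\[b_1 \le \frac1N\sum_x\im\frac{1}{V_x - E_k - iy} \le b_2 \quad \text{for } \frac{b_1T}{2} \le y \le b_2T.\]
The function $h(y) = \frac{T}{N}\sum_x|V_x - E_k - iy|^{-2}$ is decreasing and equals one at $\eta_k$, so $b_1T \le \eta_k \le b_2T$. At $y = b_1T/2$ we find $1 \le h(y) - h(\eta_k) \le \kappa_k\eta_k^2/y^2$. Hence $K_k \geq b_1^2NT$ and $\kappa_k \geq b_1^2/(4b_2^2)$. The assumption of~\cite{vSW} provides $b_1 = c$ and $b_2 = C\log N$.

\section{Characteristic Curves}\label{sec:char}
We need spectral estimates in which every loss depends on $K$ and not on $N$. Let $H_t = V + \Xi_t$, where $\Xi_t$ is a symmetric matrix Brownian motion whose entries have variance $(1 + \delta_{xy})t$, so that we may take $H = H_1$. Put $R_t = (H_t - z)^{-1}$, $\Lambda_t(z) = \tr\log(H_t - z)$, and $S_t(z) = \tr R_t$. By It\^{o}'s formula,
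\[d\Lambda_t = \tr(R_t\,d\Xi_t) - \tfrac12(S_t^2 + S_t')\,dt, \qquad dS_t = -\tr(R_t^2\,d\Xi_t) + (S_tS_t' + \tfrac12S_t'')\,dt.\]
The next theorem adapts the martingale bound of~\cite{vSW} to deterministic characteristics, as used in~\cite{HL} for $S_t$ and in~\cite{LS} for $\Lambda_t$.

\begin{theorem}\label{thm:local} Let $w \in \cp$, $z = Z(w)$, and $L \geq 1$. Suppose that $\im z\,\im S_0(w) \geq 100L$ and $\im w \le e^L\im z$. Then, with probability at least $1 - 5e^{-L}$,
\[|S_1(z) - S_0(w)| \le \frac{10L}{\im z}, \qquad \left|\Lambda_1(z) - \Lambda_0(w) - \tfrac12S_0(w)^2\right| \le 6L.\]
\end{theorem}
\begin{proof} Let $z_t = w - tS_0(w)$, $y_t = \im z_t$, and $b = \im S_0(w)$. Since $\dot y_t = -b$, the hypotheses give
\begin{equation}\label{eq:ints}
\int_0^1\frac{b}{y_t}\,dt \le L, \qquad \int_0^1\frac{dt}{y_t^2} \le \frac{1}{100L}.
\end{equation}
The process $X_t = y_t(S_t(z_t) - S_0(w))$ satisfies
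\[dX_t = \Big(S_t' - \frac{b}{y_t}\Big)X_t\,dt + \frac{y_t}{2}S_t''\,dt - y_t\tr(R_t^2\,d\Xi_t),\]
with all functions evaluated at $z_t$. We stop when $|X_t|$ reaches $10L$. Until then $\im S_t \le 2b$, and the identity $\tr|R_t|^2 = \im S_t/y_t$ shows that
\[\re S_t' - \frac{b}{y_t} \le \frac{|X_t|}{y_t^2}, \qquad \frac{y_t}{2}|S_t''| \le \frac{2b}{y_t}, \qquad d[X,\bar X]_t = 2y_t^2\tr|R_t|^4\,dt \le \frac{4b}{y_t}\,dt.\]
The gradient and the Hessian of $(1 + |X|^2)^{1/2}$ have norm at most one. Therefore
\[d(1 + |X_t|^2)^{1/2} \le \Big(\frac{100L^2}{y_t^2} + \frac{4b}{y_t}\Big)dt + dM_t\]
for a real martingale with $[M] \le 4L$. Outside an event of probability $e^{-L}$ we have $\sup_t M_t \le 3L$. Then $|X_t| \le 9L$ by~\eqref{eq:ints}, so the process is never stopped. This proves the first bound. For the second one, we use
\[d\Lambda_t(z_t) = \tr(R_t\,d\Xi_t) + \tfrac12\left(S_0(w)^2 - X_t^2/y_t^2 - S_t'\right)dt.\]
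The last two terms contribute at most $3L/2$ by~\eqref{eq:ints}. The real and imaginary parts of the stopped martingale have quadratic variation at most $4L$, so each exceeds $3L$ in modulus with probability at most $2e^{-L}$.
\end{proof}

Until the end of Section~\ref{sec:grad}, we assume that
\begin{equation}\label{eq:standing}
\max\{1,\log K\} \le L \le c_0\kappa^4K
\end{equation}
for a sufficiently small absolute constant $c_0$. Then $K$ and $L$ are large, $\kappa^{-4} \le K \le e^L$, and there are at least four central sites. Set
\[y = 400L/\eta, \qquad I = [\gamma_k - 21y, \gamma_k + 21y].\]

\begin{corollary}\label{cor:good} Let $\cG$ be the event that the following statements hold:
\begin{enumerate}
\item $\lambda_k \in I$.
\item For every $u \in I$, the sum $\sum_j(\lambda_j - u)^{-2}$ without its three largest terms is at least $cK/L$.
\item Whenever $\lambda_l \in I$, we have $\prod_{j \neq l}|\lambda_j - \lambda_l| \le \exp(U_{\lambda_l}(w_k) + CL)$.
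\end{enumerate}
Then $\pp(\cG^c) \le 15e^{-L}$.
\end{corollary}
\begin{proof} For $\tau \in \{-20, 0, 20\}$, let $w = w_k + (\tau + i)y/a$ and $z = Z(w)$. Since $|a| \geq 2\kappa$, we have $|w - w_k|^2 \le Cc_0y\eta$. Thus~\eqref{eq:taylor} gives
\[|z - \gamma_k - (\tau + i)y| \le \frac{y}{10}, \quad |\im S_0(w) - \eta| \le \frac{\eta}{10}, \quad |\pi n(w) - \pi(k - \tfrac12) - \tau y\eta| \le y\eta.\]
Theorem~\ref{thm:local} applies at all three points, and we assume that its conclusions hold. In particular, $\eta/2 \le \im S_1(z) \le 2\eta$.

Define $n_H$ like $n$, with $H$ in place of $V$. The identity
\[\pi n(w) = -\im\left[\Lambda_0(w) + \tfrac12S_0(w)^2\right] - \im z\,\re S_0(w)\]
implies $\pi|n_H(z) - n(w)| \le 16L$. Since $|\theta - \sin\theta\cos\theta - \pi 1\{\theta \geq \pi/2\}| \le \pi\sin^2\theta$, we also have
\[\left|n_H(z) - \#\{j : \lambda_j \le \re z\}\right| \le \im z\,\im S_1(z) \le 3y\eta.\]
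So the number of eigenvalues below $\re z$ differs from $k - \frac12 + \tau y\eta/\pi$ by at most $4y\eta$. The choices $\tau = \pm20$ prove the first statement.

Now take $\tau = 0$. For $u \in I$ we have $|\lambda_j - u| \le C|\lambda_j - z|$. The sum $\sum_j|\lambda_j - z|^{-2} = \im S_1(z)/\im z$ is at least $\eta/(3y)$, and each term is at most $2/y^2 \le \eta/(200y)$. This proves the second statement.

Finally, let $\lambda = \lambda_l \in I$. We apply $\log|1 + \zeta| \le \re\zeta + \frac12|\zeta|^2$ to $\zeta = (z - \lambda)/(\lambda_j - z)$ and sum over $j \neq l$. Using $-\log|\lambda - z| \le L$, we obtain
\begin{align*}
\sum_{j \neq l}\log|\lambda_j - \lambda| &\le \re\left[\Lambda_1(z) + (z - \lambda)S_1(z)\right] + CL\\
&\le \re\left[\Lambda_0(w) + \tfrac12S_0(w)^2 + (z - \lambda)S_0(w)\right] + CL\\
&= U_\lambda(w) - \tfrac12\re(z - \lambda)^2 + CL.
\end{align*}
Here $|z - \lambda|^2 \le Cy^2 \le CL$, and $|U_\lambda(w) - U_\lambda(w_k)| \le Cy^2/\kappa \le CL$ by~\eqref{eq:diff}.
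\end{proof}

\section{Concentration Bounds}\label{sec:conc}
For a unit vector $\psi$, let $P$ be the projection onto $\psi^\perp$ and let $V^\psi$ and $H^\psi$ be the compressions of $V$ and $H$ to this subspace. Given also $\lambda \in \rr$, put
\[h = V^\psi + \Xi' - \lambda, \qquad D_l(h) = |\det h|\;1\{h \text{ has exactly } l - 1 \text{ negative eigenvalues}\},\]
where $\Xi'$ is a GOE matrix on $\psi^\perp$ with variances $1 + \delta_{xy}$. To linearize the quartic term in the density of an eigenpair, as in~\cite{FSS}, we take an independent standard normal variable $\zeta$ and set
\[\hat E_l = \tfrac12\left(\lambda_l + \langle\psi_l, V\psi_l\rangle\right) + \zeta/\sqrt2.\]

\begin{theorem}\label{thm:density} For measurable $g \geq 0$, with $d\psi$ the surface measure on the unit sphere,
\begin{multline}\label{eq:KR}
\ee g(\lambda_l, \hat E_l, \psi_l, H^{\psi_l})\\ = \frac{1}{2(2\pi)^{(N+1)/2}}\int e^{-\frac12(E - \lambda)^2 - \frac12\|(V - E)\psi\|^2}\,\ee\big[D_l(h)\,g(\lambda, E, \psi, h + \lambda)\big]\,d\lambda\,dE\,d\psi.
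\end{multline}
\end{theorem}
\begin{proof} We parametrize $H = \lambda \oplus (h + \lambda)$ on $\rr\psi \oplus \psi^\perp$. If $h$ is required to have $l - 1$ negative eigenvalues, almost every matrix is obtained exactly twice, from $\pm\psi_l$. A variation $\dot\psi$ changes the off-diagonal block by $-h\dot\psi$, so the Jacobian is $|\det h|$. Write $m = \langle\psi, (V - \lambda)\psi\rangle$. By orthogonal invariance, the Gaussian density of $H$ at this point is the density of $h$ multiplied by
\[(4\pi)^{-1/2}e^{-m^2/4}\,(2\pi)^{-(N-1)/2}e^{-\frac12\|PV\psi\|^2}, \qquad \|PV\psi\|^2 = \|(V - \lambda)\psi\|^2 - m^2.\]
Multiplying by the conditional density $\pi^{-1/2}e^{-(E - \lambda - m/2)^2}$ of $\hat E_l$ gives~\eqref{eq:KR}.
\end{proof}

Inside the integral~\eqref{eq:KR}, $H$ will always mean $\lambda \oplus (h + \lambda)$. On the event $\cG_l = \cG \cap \{\lambda_l \in I\}$ the determinant has a deterministic upper bound. This compares $\psi_l$ with a Gaussian vector up to a factor $e^{CL}$. We write $\xi = (\xi_1, \dots, \xi_N)$ and $\ell = C_0\sqrt{L/\kappa}$, where $C_0$ is a large absolute constant. The constant $c_0$ is chosen after $C_0$, so that $\ell \le \kappa\eta/100$.

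\begin{theorem}\label{thm:apriori} The following bounds hold for every $l$.
\begin{enumerate}
\item $\pp(\cG_l,\ |\hat E_l - E_k| > \ell) \le e^{-L}$.
\item If there are two central sites on which membership in $A \subset \rr^N$ does not depend, then
\[\pp(\cG_l,\ \psi_l \in A) \le e^{-L} + e^{CL}\sup_{|E - E_k| \le \ell}\pp\left(|V - w(E)|^{-1}\xi \in A\right).\]
\item If $g \geq 0$, then $\ee\big[1_{\cG_l}\,g(\lambda_l, \psi_l, H^{\psi_l})\big] \le e^{CL}\sup_{\lambda,\psi}\ee g(\lambda, \psi, V^\psi + \Xi')$.
\end{enumerate}
\end{theorem}
\begin{proof} Label the two central sites $1$ and $2$, and let $w = w(E)$. Deleting two coordinates maps the surface measure to $2\pi$ times the Lebesgue measure on the unit ball of $\rr^{N-2}$. Since $\|(V - E)\psi\|^2 \geq \sum_{x \geq 3}|V_x - w|^2\psi(x)^2 - (\im w)^2$, this yields
\[(2\pi)^{-N/2}\int_A e^{-\frac12(E - \lambda)^2 - \frac12\|(V - E)\psi\|^2}d\psi \le e^{-U_\lambda(w)}|V_1 - w||V_2 - w|\;\pp\left(|V - w|^{-1}\xi \in A\right).\]
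On $\cG_l$ we have $D_l(h) \le \exp(U_\lambda(w_k) + CL)$. Put $d = E - E_k$. By Theorem~\ref{thm:curve}, the density of $(\lambda_l, \hat E_l)$ on the event $\cG_l \cap \{\psi_l \in A\}$ is thus at most
\begin{equation}\label{eq:marginal}
e^{CL}(K + d^2)\,e^{U_\lambda(w_k) - U_\lambda(w)}\;\pp\left(|V - w|^{-1}\xi \in A\right).
\end{equation}
For $\lambda \in I$ we have $|\lambda - \gamma_k| \le \sqrt{\kappa L}$ by~\eqref{eq:standing}. Hence~\eqref{eq:diff} and Theorem~\ref{thm:curve} imply
\[U_\lambda(w_k) - U_\lambda(w) = -\int_{E_k}^E\left(Z(w(E')) - \lambda\right)dE' \le \sqrt{\kappa L}\,|d| - \frac{\kappa}{2}|d|\min\{|d|, \ell\}.\]
The right side is at most $L/2$ for $|d| \le \ell$, and at most $-\kappa\ell|d|/4$ for $|d| > \ell$. The integral of~\eqref{eq:marginal} over $\lambda \in I$ and $|d| > \ell$ is therefore at most $\exp(CL - C_0^2L/8)$, with $C$ independent of $C_0$. Taking $C_0$ large proves the first claim. The integral over $|d| \le \ell$ gives the second. For the third, we use the same bound on $D_l(h)$ in~\eqref{eq:KR}, take out the supremum, and integrate~\eqref{eq:marginal} with $A = \rr^N$.
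\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conc}] Since there are four central sites, we can split $f$ into two functions with disjoint supports, each of which vanishes at two central sites. It suffices to treat such a function. For $|E - E_k| \le \ell$ we have $|w(E) - w_k| \le 2\ell/\kappa$. The variances $\tilde\sigma(x)^2 = |V_x - w(E)|^{-2}$ then satisfy $\tilde\sigma^2 \le 2\sigma^2$ and
\[\sum_x|f(x)|\left|\tilde\sigma(x)^2 - \sigma(x)^2\right| \le \frac{C\ell}{\kappa}\sum_x|f(x)|\sigma(x)^3 \le C\kappa^{-3/2}\sqrt L\,\|f\sigma^2\|_2.\]
By Bernstein's inequality, $|\sum_x f(x)\tilde\sigma(x)^2(\xi_x^2 - 1)| \le C\sqrt t\,\|f\sigma^2\|_2 + Ct\|f\sigma^2\|_\infty$ with probability at least $1 - 2e^{-t}$. Likewise, $\tilde\sigma(x)^2\xi_x^2 \le 4t\sigma(x)^2$ with the same probability for each $x$. We take $t$ to be a large multiple of $L$ and apply the second claim of Theorem~\ref{thm:apriori}. This shows, for every $l$, that the asserted bounds hold for $\psi_l$ on $\cG_l$ outside an event of probability $Ce^{-L}$. The theorem follows because $\cG_k = \cG$.
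\end{proof}

\section{Gradient Bounds}\label{sec:g}\label{sec:grad}
We now improve the factor $e^{CL}$ to $1 + \oh(\epsilon)$. In Section~\ref{sec:random} we will also need to condition on a second eigenpair. We therefore work with the measure $\pp^\omega = \omega\,\pp$, where either $\omega = 1$ or
\[\omega(H) = \frac{|\det(H - \lambda')|}{\ee|\det(H - \lambda')|}\]
for a fixed $\lambda' \in \rr$. If $\omega = 1$, all terms involving $\lambda'$ are to be omitted. Under $\pp^\omega$, the only factor in the density of $(\lambda_l, \hat E_l, \psi_l)$ that is not explicit is
\[F_l(\lambda, \psi) = \ee[D_l(h)\,\omega(H)].\]
For $u \in \rr$, let $\cD(u)^2$ be one plus the sum $\sum_j(\lambda_j - u)^{-2}$ without its two largest terms. For $w = E + i\Gamma \in \cp$, let
\[J = J(w, \psi) = \Gamma^2\|(V - w)^{-1}\psi\|^2 \le 1.\]
The following theorem is the key estimate. It says that $F_l$ varies slowly when there are many eigenvalues near $\lambda$.

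\begin{theorem}\label{thm:grad} For every $w \in \cp$ and every tangent vector $\dot\psi \perp \psi$,
\[|\partial_{\dot\psi}F_l| \le C\,\frac{\|(V - w)\dot\psi\|}{\sqrt J}\sum_{|i - l| \le 1}\ee\Big[D_i(h)\,\omega(H)\Big(\frac{1}{\cD(\lambda)} + \frac{1}{\cD(\lambda')}\Big)\Big].\]
\end{theorem}
\begin{proof} Let $B = V^\psi$ and $b = PV\psi$. As a function of $B$, the quantity $F_l$ is the Gaussian convolution of a continuous, piecewise polynomial function that is invariant under orthogonal conjugation. So it is smooth, and its gradient $M$ commutes with $B$. If we identify the spaces $\psi^\perp$ by the rotation generated by $\dot\psi\psi^T - \psi\dot\psi^T$, then $\dot B = -\dot\psi b^T - b\dot\psi^T$. Hence
\[|\partial_{\dot\psi}F_l| = 2|\langle\dot\psi, Mb\rangle| = 2\left|\langle(B - \bar w)\dot\psi, M(B - w)^{-1}b\rangle\right| \le 2\|(V - w)\dot\psi\|\,\|M\|\,\|(B - w)^{-1}b\|.\]
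The number $m = \langle\psi, (V - w)^{-1}\psi\rangle$ satisfies $m^{-1} = \langle\psi, V\psi\rangle - w - \langle b, (B - w)^{-1}b\rangle$ and $\im m = J/\Gamma$. Taking imaginary parts gives
\[1 + \|(B - w)^{-1}b\|^2 = \frac{\im m}{\Gamma|m|^2} \le \frac1J.\]

It remains to bound $\|M\|$. We work in a common eigenbasis of $B$ and $M$ and estimate a diagonal entry $M_{jj}$. Let $h'$ be the minor of $h$ without row and column $j$, and let $d = \lambda - \lambda'$. Then
\[\det h = Y\det h', \qquad \det(h + d) = Y'\det(h' + d),\]
where $Y = h_{jj} - \langle g, h'^{-1}g\rangle$ and $Y' = h_{jj} + d - \langle g, (h' + d)^{-1}g\rangle$. Here $g$ is a standard Gaussian vector, and $g$, $h_{jj}$, $h'$ are independent. Differentiating in $h_{jj}$ shows that
\[|M_{jj}| \le \ee\big[\Pi(h')\,(|Y| + |Y'|)\big],\]
where $\Pi(h')$ is defined as follows. It is the function $|\det h|\,\omega(H)/|YY'|$, which depends only on $h'$, multiplied by the indicator that $h'$ has $l - 2$ or $l - 1$ negative eigenvalues. We have used interlacing to pass from the index of $h$ to that of $h'$.

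The Carbery-Wright inequality~\cite{CW} states that a polynomial $Q$ of degree at most two in Gaussian variables satisfies $\pp(|Q| \le t\|Q\|_2) \le C\sqrt t$. Conditionally on $h'$, we thus have $\ee|YY'| \geq c\|Y\|_2\|Y'\|_2$, and therefore
\[\ee(|Y| + |Y'|) \le C\,\ee|YY'|\left(\|Y\|_2^{-1} + \|Y'\|_2^{-1}\right).\]
The conditional variance of $Y$ is $2 + 2\tr h'^{-2}$. By interlacing, $\tr h'^{-2}$ is at least $\tr h^{-2}$ without its largest term. So $\|Y\|_2 \geq \cD(\lambda)$ for every value of the deleted row, and in the same way $\|Y'\|_2 \geq \cD(\lambda')$. Interlacing also gives $\Pi(h')|YY'| \le \sum_{|i - l| \le 1}D_i(h)\,\omega(H)$, which completes the proof. If $\omega = 1$, the same argument applies with $YY'$ replaced by $Y$ and $|Y| + |Y'|$ replaced by $1$.
\end{proof}

Next, we introduce the coordinates in which this bound will be used. Let $\mu$ be the standard Gaussian measure on $\rr^{N+1}$. For $w = E + i\Gamma \in \cp$ and a unit vector $\psi$, put
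\begin{equation}\label{eq:coord}
\xi_0 = \frac{|a|}{\sqrt{2\kappa}}(E - E_k), \qquad \xi = |V - w|\psi.
\end{equation}
This map is injective because $\sum_x\xi_x^2/|V_x - w|^2$ decreases strictly in $\Gamma$. On its image, $\psi$ coincides with the Breit-Wigner vector $\phi_k$ built from $(\xi_0, \xi)$. At fixed $E$ we have $d\xi = |V - w|(d\psi + \Gamma|V - w|^{-2}\psi\,d\Gamma)$, so the Jacobian is a constant multiple of $|\det(V - w)|J/\Gamma$. Hence~\eqref{eq:coord} is a diffeomorphism onto an open set, on which
\begin{equation}\label{eq:mu}
d\mu = \mathrm{const}\cdot e^{-\frac12\xi_0^2 - \frac12\Gamma^2 - \frac12\|(V - E)\psi\|^2}\,|\det(V - w)|\,\frac{J}{\Gamma}\,dE\,d\Gamma\,d\psi.
\end{equation}
To put the true eigenfunction in these coordinates, we take another independent standard normal variable $\zeta'$ and set
\[\hat w_l = \hat E_l + i\Big(\eta - \frac{\im a}{2\kappa}(\hat E_l - E_k) + \frac{\zeta'}{\sqrt{2\kappa}}\Big).\]
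At $w = \hat w_l$ we then have $\xi_0^2 - \zeta'^2 = \re[a(w - w_k)^2]$. Comparing~\eqref{eq:KR} with~\eqref{eq:mu}, we see that on $\{\Gamma > 0\}$ the $\pp^\omega$-law of $(\lambda_l, \hat w_l, \psi_l)$ is $qF_l\,d\lambda\,d\mu$, where
\begin{equation}\label{eq:q}
q = \mathrm{const}\cdot\frac{\Gamma}{J}\exp\left(\tfrac12\re[a(w - w_k)^2] - U_\lambda(w)\right).
\end{equation}

Let $\chi_0$ be the continuous function that equals $1$ on $[0,1]$, vanishes on $[2,\infty)$, and is linear in between. With $r = 3\ell/\kappa$, define the cutoff
\[\chi = \chi_0\Big(\frac{|w - w_k|}{r}\Big)\,\chi_0\Big(\frac{\kappa}{3J}\Big),\]
extended by zero, and the events $\cF_l = \cG^c \cup \{\lambda_l \in I,\ \chi(\hat w_l, \psi_l) < 1\}$. We claim that for every $l$
\begin{equation}\label{eq:fail}
\pp(\cF_l) \le Ce^{-L}.
\end{equation}
Indeed, $|\hat E_l - E_k| \le \ell$ and $|\zeta'| \le 2\sqrt L$ imply $|\hat w_l - w_k| \le r$. The function $f = K\sigma^2$ satisfies $\sum_x f(x)\sigma(x)^2 = \kappa$, $\|f\sigma^2\|_2^2 \le \kappa/K$, and $\|f\sigma^2\|_\infty \le 1/K$. So the proof of Theorem~\ref{thm:conc} and~\eqref{eq:standing} give $J(w_k, \psi_l) \geq \kappa/2$ on $\cG_l$, outside an event of probability $Ce^{-L}$. Since $r \le \eta/20$, it follows that $J(\hat w_l, \psi_l) \geq \kappa/3$.

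\begin{theorem}\label{thm:weighted} Suppose that $\epsilon = C_1\kappa^{-4}L^{3/2}/\eta \le 1$, where $C_1$ is a large absolute constant, and let
\[\cE = \sum_l 2^{-|l - k|}\,\pp^\omega(\cF_l) + \pp^\omega\left(\cD(\lambda') < \eta/L\right).\]
Then every Borel set $A$ satisfies
\[|\pp^\omega(\psi_k \in A) - \pp(\phi_k \in A)| \le \epsilon\,\pp(\phi_k \in A) + C\left(e^{-L} + \kappa^{-2}\cE\right).\]
\end{theorem}
\begin{proof} We first estimate gradients in $(\xi_0, \xi)$ on the support of $\chi$, where $J \geq \kappa/6$ and $|w - w_k| \le 2r \le \eta/10$. Consider a variation $(\dot\xi_0, \dot\xi)$ of norm one. Then $|\dot E| \le \kappa^{-1/2}$ and
\begin{equation}\label{eq:var}
\dot\xi = |V - w|\dot\psi + \frac{(E - V)\dot E + \Gamma\dot\Gamma}{|V - w|}\,\psi.
\end{equation}
The inner product with $|V - w|^{-1}\psi$ eliminates $\dot\psi$ and shows that $|\dot\Gamma| \le (1 + |\dot E|)/\sqrt J$. The last term of~\eqref{eq:var} has norm at most $|\dot w|$. Hence
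\[|\dot w| + \|(V - w)\dot\psi\| \le \frac{C}{\kappa}, \qquad \frac{|\dot J|}{J} \le \frac{2\|(V - w)\dot\psi\|}{\Gamma\sqrt J} + \frac{4|\dot w|}{\Gamma} \le \frac{C}{\kappa^{3/2}\eta}.\]
In particular, $|\nabla\chi| \le C\kappa^{-2}$. For $\lambda \in I$, by~\eqref{eq:diff} and~\eqref{eq:taylor}, the gradient in $w$ of the exponent in~\eqref{eq:q} has norm
\[|Z(w) - \lambda - a(w - w_k)| \le 21y + Cr^2/\eta \le C\kappa^{-3}L/\eta.\]
Therefore $|\nabla\log q| \le C\kappa^{-4}L/\eta$.

Now consider the compactly supported Lipschitz functions
\[u_l = \chi\int_I qF_l\,d\lambda, \qquad u = \sum_l 2^{-|l - k|}u_l.\]
They satisfy $\int u\,d\mu \le 3$ and
\begin{equation}\label{eq:mass}
0 \le \pp^\omega(\psi_k \in A) - \int_{\{\phi_k \in A\}}u_k\,d\mu \le \cE.
\end{equation}
We apply Theorem~\ref{thm:grad}. On $\cG \cap \{\cD(\lambda') \geq \eta/L\}$, both $\cD(\lambda)$ and $\cD(\lambda')$ are at least $\eta/L$, by Corollary~\ref{cor:good} and because $L$ is large. On the complement we use $\cD \geq 1$. Since $\nabla\chi$ vanishes almost everywhere on $\{\chi = 1\}$, we obtain
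\[|\nabla u_l| \le C\kappa^{-4}\frac{L}{\eta}(u_{l-1} + u_l + u_{l+1}) + g_l\]
with $g_l \geq 0$ and $\int g_l\,d\mu \le C\kappa^{-2}\left(\pp^\omega(\cF_l) + \pp^\omega(\cD(\lambda') < \eta/L)\right)$. The geometric weights absorb the shift in the index, so that
\begin{equation}\label{eq:self}
\max\{|\nabla u|, |\nabla u_k|\} \le \epsilon_1u + g, \qquad \epsilon_1 = C\kappa^{-4}L/\eta, \qquad \int g\,d\mu \le C\kappa^{-2}\cE.
\end{equation}
We choose $C_1$ such that $15\epsilon_1\sqrt L \le \epsilon/2$, and we abbreviate $\cE' = e^{-L} + \kappa^{-2}\cE$.

The Maurey-Pisier inequality~\cite[Theorem 2.2]{Pisier} states that a Lipschitz function $v$ with $\mu$-mean $\bar v$ satisfies $\ee\varphi(v(X) - \bar v) \le \ee\varphi(\frac\pi2\langle\nabla v(X), X'\rangle)$, where $\varphi$ is convex and $X, X'$ are independent with law $\mu$. Taking $\varphi(t) = |t|$ gives $\int|v - \bar v|\,d\mu \le 2\int|\nabla v|\,d\mu$. If $|\nabla v| \le b + \tilde g$ for a constant $b$ and a function $\tilde g \geq 0$, taking $\varphi(t) = (|t| - 3b\sqrt L)_+$ gives
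\begin{equation}\label{eq:pisier}
\int\big(|v - \bar v| - 3b\sqrt L\big)_+\,d\mu \le 2be^{-L} + 2\int\tilde g\,d\mu.
\end{equation}
Applied to $\min\{u, 5\}$ with $b = 5\epsilon_1$, this shows that $\mu(u \geq 5) \le C\cE'$. Next let $v = (u - 5)_+$. By Markov's inequality, $v$ vanishes on a set of measure at least $2/5$. Thus~\eqref{eq:self} implies
\[\tfrac25\,\bar v \le \int|v - \bar v|\,d\mu \le 2\epsilon_1\bar v + 10\epsilon_1\,\mu(u \geq 5) + 2\int g\,d\mu,\]
and so $\bar v \le C\cE'$. Finally, $|\nabla u_k| \le 5\epsilon_1 + (\epsilon_1v + g)$, and $|\bar u_k - 1| \le \cE$ by~\eqref{eq:mass}. A second application of~\eqref{eq:pisier} yields
\begin{equation}\label{eq:flat}
\int\left(|u_k - 1| - \epsilon/2\right)_+\,d\mu \le C\cE'.
\end{equation}
Together with~\eqref{eq:mass}, this proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}] If the constant $C$ is large, the hypothesis implies~\eqref{eq:standing} with $2L$ in place of $L$. We apply Theorem~\ref{thm:weighted} with this parameter and $\omega = 1$. By~\eqref{eq:fail}, the additive error is at most $C\kappa^{-2}e^{-2L} \le Ce^{-L}$.
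\end{proof}

Since $u_k$ vanishes where $\chi$ does,~\eqref{eq:flat} also shows that $\mu(\chi = 0) \le Ce^{-L}$ in this situation. We record this for later use.

\begin{corollary}\label{cor:width} Under the hypotheses of Theorem~\ref{thm:main}, with probability at least $1 - Ce^{-L}$, we have $\phi_k = |V - w|^{-1}\xi$ for some $w$ with $|w - w_k| \le C\kappa^{-3/2}\sqrt L$.
\end{corollary}

\section{Random Potentials}\label{sec:random}
We now impose Assumption~\ref{ass}, return to the original units, and allow constants to depend on $\rho$ and $W$. Let $W_1$ be a compact interval containing $W$ in its interior, such that $\rho$ is continuous and positive near $W_1$. Since $\|\Phi\| \le 3$ with probability at least $1 - Ce^{-cN}$, Weyl's inequality gives
\begin{equation}\label{eq:weyl}
\max_k|\lambda_k - V_{(k)}| \le 3\sqrt T
\end{equation}
with the same probability. Put $V_{(0)} = -\infty$ and $V_{(N+1)} = \infty$. For $\vartheta \in (0, \frac12)$, let $\cR_k(\vartheta)$ be the event that
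\[\Big|N\int_{V_{(k)}}^{V_{(k+j)}}\rho - j\Big| \le \vartheta(|j| + NT) \quad \text{whenever } 0 \le k + j \le N + 1.\]
The absolute value of the integral is distributed as the $|j|$-th smallest of $N$ uniform variables. The Chernoff bound for the binomial distribution and a sum over $j$ therefore give
\begin{equation}\label{eq:reg}
\pp(\cR_k(\vartheta)^c) \le C\vartheta^{-2}e^{-c\vartheta^2NT}.
\end{equation}

\begin{theorem}\label{thm:flat} Suppose that $\cR_k(\vartheta)$ holds and $V_{(k)} \in W_1$, and write $\rho_k = \rho(V_{(k)})$. Then, uniformly as $\vartheta$, $T$, and $(NT)^{-1}$ tend to zero,
\[w_k = V_{(k)} + i\pi\rho_kT + o(T), \qquad K_k = (1 + o(1))\pi^2\rho_k^2NT, \qquad \kappa_k = \tfrac12 + o(1).\]
\end{theorem}
\begin{proof} Since $\rho$ is bounded, and uniformly continuous near $W_1$, the event $\cR_k(\vartheta)$ implies
\begin{equation}\label{eq:count}
\begin{aligned}
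\#\{x : |V_x - V_{(k)}| \le RT\} &\le CRNT,\\
\#\{x : V_x \in Q\} &= (1 + o(1))N\rho_k|Q| + \oh(\vartheta NT + 1)
\end{aligned}
\end{equation}
for all $R \geq 1$ and all intervals $Q$ contained in an $\oh(T)$-neighborhood of $V_{(k)}$. Consequently,
\[\frac{1}{NT}\sum_x g\Big(\frac{V_x - V_{(k)}}{T}\Big) = \rho_k\int g + o(1)\]
for bounded, piecewise continuous $g$ with $g(t) = \oh(t^{-2})$. For $w = V_{(k)} + Tz$, locally uniformly in $z \in \cp$, the left sides of~\eqref{eq:wk} are thus $\pi\rho_k/\im z + o(1)$ and $k + NT(\rho_k\re z + o(1))$. The first is decreasing in $\im z$, and the second increases along the curve where the first equals one. This locates $w_k$ and gives $K_k$. The value of $\kappa_k$ follows by taking $g(t) = |t - z|^{-4}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:single}] For the first part, take $\vartheta = (NT)^{-1/4}$. Then $\pp(\cR_k(\vartheta)) \to 1$, and $V_{(k)} \to v$ in probability. We condition on $V$ and choose $L = \log K$, where $K = K_k$. Theorems~\ref{thm:flat}, \ref{thm:main}, and~\ref{thm:conc} give all claims except the Gumbel law, and they reduce the latter to $\phi_k$. Let $t_x = (V_x - E_k)/\eta_k$. By Corollary~\ref{cor:width}, with probability tending to one,
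\[K\|\phi_k\|_\infty^2 = \Big(1 + \oh\big(\sqrt{\log K/K}\big)\Big)\max_x\frac{\xi_x^2}{1 + t_x^2}.\]
Put $u = 2\log(K/(\pi\log K)) + 2s$ and $h(t) = \pp(\xi_1^2 > u(1 + t^2))$, so that $\int h = (2 + o(1))e^{-u/2}/u$. We use the first line of~\eqref{eq:count} for $|t_x| > 1$, and the second line for the level sets of $h$ in $[-1,1]$. This yields
\[\sum_x h(t_x) = (1 + o(1))\frac{K}{\pi}\int h + \oh(K^{3/4}h(0)) + o(1) \to e^{-s}.\]
Hence $\prod_x(1 - h(t_x)) \to \exp(-e^{-s})$, as required.

For the second part, let $y = R/N$ and $\beta = \epsilon/6$, where we may assume $\epsilon < 1$. The Schur complement formula reads
\[\langle\delta_x, (H - V_x - iy)^{-1}\delta_x\rangle = \frac{1}{e_x - iy}, \qquad e_x = \sqrt T\,\Phi_{xx} - h_x(V_x + iy).\]
Here $h_x$ is independent of $V_x$ and is the Stieltjes transform of a positive measure whose mass $m_x$ has mean at most $T$. The weak $L^1$ bound for the Hilbert transform gives $|\{v : |h_x(v + iy)| > t\}| \le Cm_x/t$. Averaging over $V_x$, we find
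\[\pp(|e_x| > \beta y) \le CNT\left((\beta R)^{-1} + (\beta R)^{-2}\right).\]
Call $x$ good if $|e_x| \le \beta y$ and at most $R'$ values of the potential lie within $2y$ of $V_x$. Choosing first $R$ and then $R'$ large, independently of $N$, we make each site good with probability at least $1 - \beta$. A good site satisfies
\[\sum_k\psi_k(x)^2\frac{y^2}{(\lambda_k - V_x)^2 + y^2} = \im\frac{y}{e_x - iy} \geq 1 - \beta,\]
so the indices with $|\lambda_k - V_x| > y$ carry at most $2\beta$ of its spectral weight. Let $M_k$ be the mass of $\psi_k$ on the good sites with $|V_x - \lambda_k| \le y$. Then $\ee\sum_k(1 - M_k) \le 3\beta N$, so the expected number of $k$ with $M_k < 1/2$ is at most $\epsilon N$. Since $M_k \le R'\|\psi_k\|_\infty^2$, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}] \emph{First part.} Fix a small constant $\vartheta$. If $NT \geq C\log N$ with $C$ large, then~\eqref{eq:weyl} and all the events $\cR_k(\vartheta)$ hold with probability at least $1 - N^{-p-1}$. By Theorem~\ref{thm:flat}, each $k$ with $V_{(k)} \in W_1$ then has $\kappa_k \geq 1/4$, $K_k \asymp NT$, and
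\[\sigma_k(x)^2 \le \frac{CT/N}{(V_x - V_{(k)})^2 + T^2}.\]
If $f$ is the indicator of $|V_x - V_{(k)}| > RT$, then~\eqref{eq:count} gives $\|f\sigma_k^2\|_1 \le C/R$ and $\|f\sigma_k^2\|_\infty \le C/(R^2NT)$. For each $k$ there are at most $N$ such functions. Theorem~\ref{thm:conc} with $L = (p + 3)\log N$ and a union bound finish the proof.

\emph{Second part.} By~\eqref{eq:reg}, we may condition on a potential for which all $\cR_k(\vartheta)$ hold with $\vartheta = (NT)^{-1/4}$. For the indices with $V_{(k)} \in W_1$, any fixed multiple $L \geq \log N$ of $\log N$ is admissible in Sections~\ref{sec:char}--\ref{sec:grad}, and $\epsilon \to 0$. For fixed $b > 0$, let
\[t^2 = \frac{2b\log(N^2T)}{\pi^2NT}, \qquad p_k(t) = \sum_x\pp(\sigma_k(x)|\xi_x| > t).\]
Theorem~\ref{thm:flat} and~\eqref{eq:count} show that $p_k(t) = NT\,(N^2T)^{-b\rho_k^2 + o(1)}$. Moreover,
\begin{equation}\label{eq:stable}
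p_k\Big(t + \oh\Big(\frac{\log N}{NT}\Big)\Big) = (1 + o(1))\,p_k(t) + \oh(N^{-5}).
\end{equation}
Indeed, the terms with $t/\sigma_k(x) > 5\sqrt{\log N}$ are negligible, and the others change by a factor $\exp\oh(\log^{3/2}N/\sqrt{NT})$. Theorem~\ref{thm:main} and Corollary~\ref{cor:width} now give
\begin{equation}\label{eq:onepoint}
\pp(\|\psi_k\|_\infty > t) \le (1 + o(1))\,p_k(t) + \oh(N^{-5}).
\end{equation}
Since the $\xi_x$ are independent, equality holds when $p_k(t) \to 0$. If $b\min_W\rho^2 > 1$, a union bound and~\eqref{eq:weyl} prove the upper bound.

For the lower bound, let $b\min_W\rho^2 = 1 - 2\beta$ with $0 < \beta < 1/10$. Choose an interval $W' \subset W$ of positive length on which $b\rho^2 \le 1 - \beta$, and set
\[\cN = \#\{k : \lambda_k \in W',\ \|\psi_k\|_\infty > t\}, \qquad \cK = \{k : \gamma_k \in W'\}, \qquad \Sigma = \sum_{k \in \cK}p_k(t).\]
By~\eqref{eq:wk} and the Cauchy-Schwarz inequality, $|\gamma_k - w_k| \le \sqrt T$. So $|\cK| \geq cN$ and $\Sigma \to \infty$. By~\eqref{eq:diff}, consecutive $\gamma_k$ near $W$ are at distance $\asymp 1/N$. Hence Corollary~\ref{cor:good} with $L = 10\log N$ shows that, outside an event of probability $\oh(N^{-9})$, the set $\{k : \lambda_k \in W'\}$ differs from $\cK$ only within $C\log N$ of its ends. Let $\cK^+$ be $\cK$ enlarged by $C\log N + 1$ indices at each end. Since $p_k(t) \le N^{-1/2}$ on $\cK^+$, these boundary indices are irrelevant, and~\eqref{eq:onepoint} gives $\ee\cN = (1 + o(1))\Sigma$. By Chebyshev's inequality, it remains to prove
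\begin{equation}\label{eq:second}
\ee\cN(\cN - 1) \le (1 + o(1))\,\Sigma\;\ee\cN + \oh(1).
\end{equation}

Let $\nu$ be the intensity measure of the eigenpairs $(\lambda', \psi')$ of $H$ with $\lambda' \in W'$. We pass to the rescaled units, in which $\eta_l^2 \asymp NT$ for $l \in \cK^+$. Summing~\eqref{eq:KR} over the index shows that, given $(\lambda', \psi')$, the compression $H^{\psi'}$ has the weighted law $\pp^\omega_B$ of Section~\ref{sec:grad}, with $B = V^{\psi'}$ in place of $V$. By orthogonal invariance, the results of that section apply to $B$. Regarding the eigenfunctions of $H^{\psi'}$ as vectors in $\rr^N$, we obtain
\begin{equation}\label{eq:palm}
\ee\cN(\cN - 1) \le \sum_{l \in \cK^+}\int_{\|\psi'\|_\infty > t}\pp_B^\omega(\|\psi_l\|_\infty > t)\,d\nu + \oh(1).
\end{equation}
We estimate the integrand by Theorem~\ref{thm:weighted}, marking quantities that belong to $B$ with a superscript. There are three points to check.

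First, the parameters of $B$ are close to those of $V$. Interlacing and~\eqref{eq:taylor} give
\[\pi n^B(w) - \pi(l - \tfrac12) + i\eta_l\im Z^B(w) = \eta_la_l(w - w_l) + \oh(1 + |w - w_l|^2).\]
The left side has winding number one on the circle $|w - w_l| = C/\eta_l$, so it has a zero inside. By uniqueness, this zero is $w_l^B$. Using interlacing again, we get $K_l^B = (1 + o(1))K_l$ and $\kappa_l^B = \frac12 + o(1)$.

Second, the error $\cE$ in Theorem~\ref{thm:weighted} is small on average. We use that theorem with the parameter $L' = C'\log N$. By~\eqref{eq:fail}, each event $\cF_i^B$ has unweighted probability at most $CN^{-C'}$, uniformly in $\psi'$. We apply the third claim of Theorem~\ref{thm:apriori} to $H$, for each $k \in \cK^+$ and with $L = 10\log N$, taking for $g$ the conditional probability of $\cF_i^B$ given the compression. If $C'$ is large, this shows that $\int\pp_B^\omega(\cF_i^B)\,d\nu = \oh(N^{-5})$. On the event $\cG$ for $H$ and the index $k$, the second statement of Corollary~\ref{cor:good} ensures that $H^{\psi_k}$ satisfies $\cD(\lambda_k) \geq \eta_l^B/L'$. Hence $\int\cE\,d\nu = \oh(N^{-5})$.

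Third, we bound $\pp(\|\phi_l^B\|_\infty > t)$. By Theorem~\ref{thm:conc}, outside a set of $\nu$-measure $\oh(N^{-5})$ there is $k \in \cK^+$ such that $|\psi'(x)| \le C\sqrt{\log N}\,\sigma_k(x)$ for all $x$ and $J(w_k, \psi') \geq c$. Let $G = (V - w_l)^{-1}$ and $d = |w_l - w_k| + \eta_k$. Then
\[\|G\psi'\| \geq c/d, \qquad d\,\sigma_l(x)\sigma_k(x) \le C/\eta_l, \qquad |\langle\psi', G\psi'\rangle| \geq \eta_l\|G\psi'\|^2.\]
With $P$ the projection onto $\psi'^\perp$, we have $(B - w_l)^{-1}P = G - G\psi'\psi'^TG/\langle\psi', G\psi'\rangle$. It follows that
\[\|(B - w_l)^{-1}P\delta_x\| \le \sigma_l(x) + \frac{\sigma_l(x)|\psi'(x)|}{\eta_l\|G\psi'\|} \le \sigma_l(x) + \frac{C\sqrt{\log N}}{NT}.\]
The left side is the standard deviation of the entry at $x$ of $|B - w_l|^{-1}\xi$, where $\xi$ is now a standard Gaussian vector in $\psi'^\perp$. By Corollary~\ref{cor:width}, we may assume that $\phi_l^B = |B - w|^{-1}\xi$ with $|w - w_l| \le C\sqrt{\log N}$. For each fixed $w$ in this disc, the entries of $(|B - w|^{-1} - |B - w_l|^{-1})\xi$ have standard deviation at most $C\sqrt{\log N}/(NT)$. A union bound over a grid of mesh $N^{-2}$, together with $\|\xi\| \le N$, shows that all of them are $\oh(\log N/(NT))$ throughout the disc, with probability $1 - \oh(N^{-5})$. By~\eqref{eq:stable}, we conclude that
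\[\pp(\|\phi_l^B\|_\infty > t) \le p_l\Big(t - \frac{C\log N}{NT}\Big) + \oh(N^{-5}) \le (1 + o(1))\,p_l(t) + \oh(N^{-5}).\]
Inserting Theorem~\ref{thm:weighted} into~\eqref{eq:palm} now proves~\eqref{eq:second}.

\emph{Third part.} By~\eqref{eq:weyl}, a positive fraction of the eigenvalues lies in $W$. If $NT$ is bounded along a subsequence, the claim thus follows from Theorem~\ref{thm:single}, so we assume $NT \to \infty$. Fix a large odd integer $m$ and let $R = 400\|\rho\|_\infty$. Consider $\lfloor\sqrt N\rfloor$ equally spaced points $v$ in the middle half of $W$. Call $v$ isolated if exactly $m$ values of the potential lie within $RT$ of $v$, and all of these lie within $1/N$ of $v$. This event has probability at least $c_m\exp(-3R\|\rho\|_\infty NT)$, which exceeds $N^{-1/4}$ if $NT \le c\log N$ with $c$ small. By the multinomial formula, the probability that two given points are isolated is at most $1 + o(1)$ times the product of their probabilities. Given that $v$ is isolated, Markov's inequality shows that
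\[\tau \vcentcolon= \frac{T}{N}\sum_{|V_x - v| > RT}\frac{1}{(V_x - v)^2} \le \frac{1}{50}\]
with probability at least $1/2$. By the second moment method, an isolated point with $\tau \le 1/50$ exists with probability at least $1/5$.

Fix such a point and pass to the rescaled units. The $m$ sites of the cluster are then within $o(1)$ of $v$, while the distance of all other sites tends to infinity. Let $k_0$ be the number of sites below the cluster and write $v - w = |v - w|e^{-i\theta}$. Locally uniformly in $w - v \in \cp$, the left sides of~\eqref{eq:wk} are
\[\frac{m}{|v - w|^2} + \tau + o(1) \qquad \text{and} \qquad k_0 + \frac{m}{\pi}(\theta - \sin\theta\cos\theta) + o(1).\]
For $k = k_0 + (m + 1)/2$ we therefore have $w_k = v + i\sqrt{m/(1 - \tau)} + o(1)$. So $K_k \asymp m$, and both $\kappa_k$ and the mass of $\sigma_k^2$ on the cluster equal $1 - \tau + o(1)$. If $m$ is large, Theorem~\ref{thm:conc} with $L = \log K_k$ shows that, with probability at least $1/2$, the cluster carries half of the mass of $\psi_k$. In that case $\|\psi_k\|_\infty^2 \geq 1/(2m)$. Since $\lambda_k \in W$ by~\eqref{eq:weyl}, the proof is complete.
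\end{proof}

\end{document}
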